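\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\e{\epsilon}

\begin{document}
\title{Exact traveling waves of the nonlinear Schr\"odinger equation
with a source, beyond phase locking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two families of exact traveling waves of the nonlinear
Schr\"odinger equation (NLSE) with a plane-wave source that are not
phase-locked to the source. The first contains a bright and a dark
soliton, whose phases wind by $2\pi$ and $4\pi$. The waves of the second
move relative to the source. In the defocusing case they exist for every
detuning and every source strength. We prove that the phase-locked waves
and the first family are {\it all} the meromorphic waves at rest relative
to the source. We also prove that every meromorphic wave, of any
velocity, is elliptic or degenerate elliptic, and that damping leaves
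only the constant ones.
\end{abstract}
\maketitle

The NLSE with an external source goes back to Kaup and Newell
\cite{kaup}. With a loss term it becomes the Lugiato-Lefever model of a
driven Kerr cavity \cite{lugiato}, now widely used for frequency combs.
Few of its solutions are known exactly. The undamped equation has two
explicit solitons \cite{bzb,smirnov}. Raju, Kumar and Panigrahi
\cite{raju} obtained a larger class, which includes cnoidal waves, from
the fractional transformation $(A+Bf^2)/(1+Df^2)$ of a Jacobi function
$f$. That class has since been analyzed in detail \cite{vyas}, extended
to other nonlinearities \cite{cooper}, and applied to Kerr combs
\cite{renninger}. These waves are phase-locked: the field is a real
multiple of the source. For a plane-wave source this also fixes their
velocity. Barashenkov and Zemlyanaya \cite{bz} found numerically that
there are other waves, namely moving solitons and quiescent ``twists''
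whose phase turns by $2\pi$. They regarded the twists as impossible to
construct analytically. To our knowledge, no nonconstant traveling wave
without phase locking has been given in closed form for a plane-wave
source.

This Letter gives two such families. One is quadratic in $e^{i\theta}$,
where $\theta$ is the angle of a pendulum, and it contains an elementary
twist soliton. The other moves relative to the source. We then drop every
ansatz and ask which waves are meromorphic in the traveling coordinate.
This class contains every rational expression in Jacobi, trigonometric
and hyperbolic functions. At the velocity considered in Ref.~\cite{raju}
we determine it completely.

For the classification we follow Eremenko \cite{eremenko}, who combined
Nevanlinna theory with the uniqueness of a Laurent series.
References~\cite{demina,conte} develop this method and the recovery of a
solution from its poles. The method requires finitely many Laurent
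series, and this fails here, because the series at a simple pole keeps a
free coefficient even at fixed energy. We control the simple poles
separately. The new waves come from poles of {\it fourth} order, which
exist only in the presence of the source.

The equation to be studied is
\begin{equation}
i\psi_t+\psi_{xx}+g|\psi|^2\psi+(\mu+i\gamma)\psi=k\,e^{i(px-\omega t)},
\end{equation}
with real parameters and $gk\neq0$. We put
$\psi=u(\xi)e^{i(px-\omega t)}$, where $u$ is complex and
$\xi=x-(2p+V)t$. Then
\begin{equation}\label{ode}
u''-iVu'+(g|u|^2-\e+i\gamma)u=k,\qquad \e=p^2-\omega-\mu .
\end{equation}
We call $V$ the velocity relative to the source. The phase-locked waves
are the real solutions with $V=\gamma=0$. For them $u'^2$ is a quartic
polynomial in $u$. By a {\it meromorphic wave} we mean a nonconstant
function, meromorphic in the $\xi$ plane, that solves Eq.~(\ref{ode}) on
the real axis away from its poles. {\it Degenerate elliptic} means
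rational in $\xi$ or in one exponential of $\xi$. Our result is the
following.

\medskip\noindent
{\bf Theorem.} {\it The functions in Cases (I)--(III) below are
meromorphic waves that are bounded on the real axis and are not
phase-locked. Conversely, let $u$ be any meromorphic wave.

(a) Then $\gamma=0$, and $u$ is elliptic or degenerate elliptic.

(b) If $V=0$, then $u$ is phase-locked or, up to a translation, belongs
to Case (I). This case includes the solitons of Case (II).

(c) If $V\neq0$ and all poles of $u$ have the same order, then $u$
belongs to Case (III). Any other wave with $V\ne0$ has, modulo its
periods, one fourth-order pole and between one and eight simple poles.}
\medskip

We first construct the waves, taking $\gamma=0$, and then prove the
converse.

\medskip
Case (I): Pendulum waves.--- Let $V=0$ and try
\begin{equation}\label{pend}
u=A\left(e^{2i\theta}-\sigma e^{i\theta}\right),\qquad
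\theta'^2=P-Q\cos\theta,\qquad \theta''=\tfrac12Q\sin\theta .
\end{equation}
Here $A,\sigma,P,Q$ are real, and $\theta$ is real and nonconstant. A
shift of $\theta$ by $\pi$ lets us take $\sigma\ge0$. With
$X=e^{i\theta}$ one has
\[
X''=\tfrac34QX^2-PX+\tfrac14Q,\qquad
(X^2)''=\tfrac52QX^3-4PX^2+\tfrac32QX,
\]
\[
|u|^2u=A^3\left[-\sigma X^3+(1+2\sigma^2)X^2
-\sigma(2+\sigma^2)X+\sigma^2\right].
\]
Writing $G=gA^2$, we see that Eq.~(\ref{ode}) is equivalent to the four
consistency conditions
\begin{align*}
5Q&=2G\sigma, & 4P+\tfrac34\sigma Q+\e&=G(1+2\sigma^2),\\
A\sigma(G\sigma-\tfrac14Q)&=k, &
\tfrac32Q+\sigma(P+\e)&=G\sigma(2+\sigma^2).
\end{align*}
Since $k\neq0$, we need $\sigma>0$, and the conditions become
\begin{equation}\label{par1}
Q=\frac{2G\sigma}{5},\quad P=\frac{G(7\sigma^2-4)}{30},\quad
\e=\frac{23\,G(\sigma^2+2)}{30},\quad k=\frac{9\,GA\sigma^2}{10}.
\end{equation}
A nonconstant real $\theta$ exists exactly when $P+|Q|>0$. This means
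$\sigma>2/7$ for $g>0$, and $\sigma<2$ for $g<0$. Explicitly,
\begin{equation}
e^{i\theta}=-{\rm sgn}(g)\,[{\rm cn}(\alpha\xi,m)
+i\,{\rm sn}(\alpha\xi,m)]^2,\quad
\alpha^2=\frac{P+|Q|}{4},\quad m=\frac{2|Q|}{P+|Q|}.
\end{equation}
The pendulum rotates for $m<1$ and librates for $m>1$. Equation
(\ref{par1}) gives
\[
\frac{gk^2}{\e^3}=\frac{21870}{23^3}\,\frac{\sigma^4}{(\sigma^2+2)^3}.
\]
For $g>0$ these waves therefore exist whenever
$0<gk^2/\e^3\le1620/23^3$.

\medskip
Case (II): Twisted solitons.--- The value $m=1$ occurs once for each sign
of $g$. Let
\[
Z=\frac{\sinh\alpha\xi-i}{\sinh\alpha\xi+i},
\]
which goes once around the unit circle. For $g>0$ and $\sigma=2$ we
obtain the bright soliton
\begin{equation}\label{bright}
u=u_\infty Z(2-Z)=u_\infty\left[1+\frac{4}{(\sinh\alpha\xi+i)^2}\right],
\qquad |u|^2=u_\infty^2\left(1+8\,{\rm sech}^2\alpha\xi\right),
\end{equation}
where $gu_\infty^2=5\alpha^2/2$, $\e=23\alpha^2/2$ and
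$k=-9\alpha^2u_\infty$. It traces a cardioid in the complex plane, and
its phase increases by $2\pi$. It is thus a twist in the sense of
Ref.~\cite{bz}. In the units used there, $g=2$ and $\e=1$, its driving
strength is $|k|=(810/23^3)^{1/2}\approx0.258$.

For $g<0$ and $\sigma=2/7$ we obtain the dark soliton
\begin{equation}\label{dark}
u=\tfrac19u_\infty Z(7Z+2),\qquad
|u|^2=u_\infty^2\left(1-\tfrac{56}{81}\,{\rm sech}^2\alpha\xi\right),
\end{equation}
where $gu_\infty^2=-405\alpha^2/14$, $\e=-391\alpha^2/14$ and
$k=-\alpha^2u_\infty$. Its phase increases by $4\pi$ across a single dip
in intensity.

\medskip
Case (III): Moving cnoidal waves.--- Let $V=23\lambda\neq0$. Choose $s>4$
if $g>0$, and $3<s<10/3$ if $g<0$. Define
\begin{equation}\label{ab}
b=\frac{3(s-3)(s-4)}{3s-10},\qquad a=\frac{36-21s-5b}{12},
\end{equation}
and let $y(\xi)$ be a nonconstant real analytic solution of
\begin{equation}\label{y}
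y'^2=-\lambda^2R(y),\qquad R(y)=(y^2+a)^2+4by-2bs .
\end{equation}
Such a $y$ is a fractional transformation of a Weierstrass function
\cite{ww}. We claim that $y$ exists and is periodic, and that
\begin{equation}\label{mov}
u=AU,\qquad U=w^2+(4y+2s)w+4b,\qquad
w=\tfrac12\left(y^2+a+iy'/\lambda\right)
\end{equation}
solves Eq.~(\ref{ode}) when
\begin{equation}\label{par2}
\e=\lambda^2\,\frac{115s^2-444s+215}{3s-10},\qquad
gk^2=6480\,\lambda^6b^2(s-4),\qquad A=\frac{360\lambda^4}{gk}.
\end{equation}

For later use, we begin with arbitrary real $a$, $s$, $A$ and $b\neq0$.
Let a dot denote $d/dz$, where $z=i\lambda\xi$. Equation (\ref{ode})
reads
\begin{equation}\label{L}
\ddot U-23\dot U-\Omega U=-\frac{k}{A\lambda^2},\qquad
\Omega=\frac{g|u|^2-\e}{\lambda^2}.
\end{equation}
From Eqs.~(\ref{y}) and (\ref{mov}),
\[
\dot y=y^2+a-2w,\qquad \dot w=-2yw-b,\qquad w^2=(y^2+a)w+b(y-s/2).
\]
With $q=y^2+4y+a+2s$, these rules give
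\begin{align*}
U={}&qw+b(y+4-s/2),\\
\dot U={}&-[4y^3+12y^2+4(a+s)y+4a+2b]\,w-b\,[4y^2+(12-2s)y-2s],\\
\ddot U={}&[20y^4+48y^3+12(2a+s)y^2+(32a+20b)y+4a(a+s)+4b(6-s)]\,w\\
&+b\,[20y^3+(48-10s)y^2+4(a-3s)y+2b-2a(s+4)-4s^2].
\end{align*}
Suppose that
\begin{equation}\label{Om}
\Omega=20y^2+60y+\Omega_0 .
\end{equation}
The coefficient of $w$ on the left of Eq.~(\ref{L}) is then at most
quadratic in $y$. Its $y^2$ term vanishes exactly when
$\Omega_0=4a-28s+36$, and the left side then equals
\begin{align*}
&\left[4(12a+21s+5b-36)\,y+(24s+56)a+56s^2-72s+(70-4s)b\right]w\\
&\qquad+b\,(2b-24a-18s^2+84s-144).
\end{align*}
The square bracket vanishes identically if and only if Eq.~(\ref{ab})
holds. In that case the remaining constant is $-18b^2(s-4)$, and also
\begin{equation}\label{aux}
s^2+4a=b(s-5).
\end{equation}
It remains to satisfy Eq.~(\ref{Om}). Using $w+\bar w=y^2+a$ and
$|w|^2=b(s/2-y)$, we find
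\[
|U|^2=b(s^2+4a)q+b^2\left(y+4-\frac s2\right)^2
=b^2(s-4)\left[y^2+3y+\frac{s^2+17s-65}{4(3s-10)}\right].
\]
The coefficients of $y^2$ and $y$ are in the required ratio. Hence
Eqs.~(\ref{L}) and (\ref{Om}) hold exactly when
\[
gA^2b^2(s-4)=20\lambda^2,\qquad k=18\lambda^2Ab^2(s-4),\qquad
\frac{\e}{\lambda^2}=\frac{5(s^2+17s-65)}{3s-10}-\Omega_0 .
\]
These relations are Eq.~(\ref{par2}). In particular, $g$ has the sign of
$s-4$. Since ${\rm Im}\,u=Aqy'/(2\lambda)$, the wave is not phase-locked.

A nonconstant real $y$ exists if and only if $R$ takes negative values.
If $b>0$, then $s>3$ and $a<0$, so that $R(-\sqrt{-a})<0$. If $b<0$, then
$s<4$, and we show that $R\ge0$. For $1\le s<4$, put $y=s/2+\eta$. By
Eq.~(\ref{aux}),
\[
R=\left[\eta^2+s\eta+\tfrac14|b|(5-s)\right]^2-4|b|\eta ,
\]
and for $\eta>0$ the square is at least $s(5-s)|b|\eta\ge4|b|\eta$. For
$s<1$ we have $s-4<b<0$, and so
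\[
R=(y^2+a+b)^2-2b(y-1)^2-\tfrac16b\,(24-9s+b)>0 .
\]
Thus $y$ exists precisely when $b>0$, which gives the stated ranges of
$s$.

In these ranges the real zeros of $R$ are simple, so $y$ is periodic.
Indeed, at a multiple zero $b=2y^2(s-2y)$ and $a=3y^2-2sy$. Equations
(\ref{ab}) and (\ref{aux}) then give
\[
s(10y^2-24y+21)=20y^3-36y^2+36,\qquad s(2y^2-1)=10y^2-6y .
\]
Eliminating $s$ leaves
$(y-2)[\,y^2(20y^2-46y+27)+(21y^2-27y+9)\,]=0$. Both quadratics are
positive. Hence $y=2$ and $s=4$, which is excluded.

Finally, Eq.~(\ref{par2}) gives
\[
\frac{\e^3}{gk^2}
=\frac{(115s^2-444s+215)^3}{58320\,(s-3)^2(s-4)^3(3s-10)},
\]
which runs from $-\infty$ to $+\infty$ on $3<s<10/3$. Once $s$ is chosen,
the value of $gk^2$ fixes $\lambda^2$. The defocusing equation therefore
has an exact moving wave for {\it every} $\e$ and every $k\neq0$.

\medskip
We turn to the converse part of the theorem. Let $u$ be a meromorphic
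wave, with $\gamma$ arbitrary. Put $v(\xi)=\overline{u(\bar\xi)}$,
$c=iV=23i\lambda$ and $W=\e-guv$. By analytic continuation,
\begin{equation}\label{sys}
u''-cu'-(W-i\gamma)u=k,\qquad v''+cv'-(W+i\gamma)v=k
\end{equation}
in the whole plane. The current $J=u'v-uv'$ and the energy
$H=u'v'+\frac12gu^2v^2-\e uv-k(u+v)$ obey
\begin{equation}\label{bal}
(J-cuv)'=k(v-u)-2i\gamma uv,\qquad H'=i\gamma J .
\end{equation}

Consider first a pole $\xi_0$ of $u$, of order $n$, and let
$\tau=\xi-\xi_0$. The first of Eqs.~(\ref{sys}) gives
$W\sim n(n+1)\tau^{-2}$. Hence
\[
u=u_0\tau^{-n}(1+u_1\tau+u_2\tau^2+\cdots),\qquad
v=v_0\tau^{n-2}(1+v_1\tau+v_2\tau^2+\cdots),
\]
with $gu_0v_0=-n(n+1)$. The left side of the second equation begins with
$-6(n-1)v_0\tau^{n-4}$ and must equal $k$. So either $n=1$, or $n=4$ and
$v_0=-k/18$. In the latter case $v$ has a double zero, and $\xi_0$ cannot
be real.

For $n=1$ the next two orders give $u_1=-v_1=c/2$ and $u_2-v_2=i\gamma$.
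The residue of $J$ is therefore $2i\gamma u_0v_0$. For $n=4$ they give
$u_1=4i\lambda$, $v_1=-i\lambda$ and
\[
34u_2+20v_2=-116\lambda^2-\e+i\gamma,\qquad
20u_2+28v_2=-71\lambda^2-\e-i\gamma .
\]
The residue of $J$ is now $-u_0v_0(4u_2+6u_1v_1+8v_2)$, whose imaginary
part is $10\gamma u_0v_0/23$. In both cases the residue is nonzero if
$\gamma\ne0$. But $i\gamma J=H'$ has no residues. Hence {\it a pole can
exist only if $\gamma=0$}.

For $\gamma=0$, Eq.~(\ref{bal}) shows that $H$ is constant and that
$D=u-v$ has no residues. Thus $u$ has zero residue at a fourth-order
pole. At a simple pole,
\begin{equation}\label{simple}
u_0=v_0,\qquad gu_0^2=-2,\qquad D=cu_0+O(\tau^2).
\end{equation}

At a fourth-order pole, the pair $(u_j,v_j)$ is found from the earlier
coefficients through a linear system with determinant
\[
\begin{vmatrix}j^2-9j-20&-20\\-20&j^2+3j-38\end{vmatrix}
=(j+1)(j-4)(j^2-3j-90).
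\]
The only positive integer zero is $j=4$, where the kernel is spanned by
$(1,-2)$. The constant term of $H$ is $-u_0v_0(2u_4+44v_4)$ plus terms
involving only earlier coefficients. This linear form does not vanish on
$(1,-2)$. Therefore {\it the value of $H$ determines the Laurent series at
a fourth-order pole uniquely}.

Next we bound the growth of $u$, by an argument of Clunie's type. Let
\[
\Lambda=1+|u'/u|+|u''/u|+|v'/v|+|v''/v|,
\]
and let $C$ denote constants. Where $|u|\ge1$, the first of
Eqs.~(\ref{sys}) gives $|W|\le C\Lambda$, hence $|uv|\le C\Lambda$. The
second equation, divided by $v$, then gives $|1/v|\le C\Lambda$. The same
argument applies with $u$ and $v$ exchanged, so
\begin{equation}\label{bound}
|u|+|v|\le C\Lambda^2 .
\end{equation}
In particular, if $u$ and $v$ are rational, they are bounded at infinity.
If they are rational in an exponential, they are bounded at both ends of
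the period strip.

We use the standard Nevanlinna functions $m$, $N$ and $T$ \cite{hayman}.
Let $S(r)$ denote any quantity that is $O(\log[rT(r,u)])$ outside a set of
finite measure. Note that $T(r,v)=T(r,u)$, and recall that $T(r,u)=S(r)$
forces $u$ to be rational. By the lemma on the logarithmic derivative, the
mean of $\log\Lambda$ on $|\xi|=r$ is $S(r)$. Equation (\ref{bound}) then
gives
\[
m(r,u)=S(r),\qquad m(r,D')=S(r).
\]
If $u$ had no poles, it would be a bounded polynomial, hence constant. So
$u$ has a pole, and $\gamma=0$.

Suppose that $D$ is constant. All poles are then simple, and $D=cu_0$ by
Eq.~(\ref{simple}). If $V=0$, then $u=v$, so the wave is phase-locked and
hence elliptic or degenerate elliptic. If $V\neq0$, put $\Sigma=u+v$. The
difference and the sum of Eqs.~(\ref{sys}) are
\[
c\Sigma'=-WD,\qquad \Sigma''-W\Sigma=2k .
\]
Differentiating the first, with $W'=-g\Sigma\Sigma'/2$ and $gD^2=-2c^2$,
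gives $\Sigma''=W\Sigma$. This contradicts $k\neq0$.

From now on $D$ is not constant. Let $N_4(r)$ be the counting function of
the fourth-order poles of $u$, each counted once. The poles of $D'$ have
order five and lie at these points and at their conjugates. By
Eq.~(\ref{simple}), every simple pole of $u$ is a zero of $D'$. The first
main theorem therefore gives
\begin{equation}\label{T}
T(r,u)\le4N_4(r)+T(r,D')+S(r)\le14N_4(r)+S(r).
\end{equation}
A fourth-order pole must exist. Otherwise $u$ would be rational, and $D$
would be entire and bounded.

After a real translation, one such pole $\xi_1$ is purely imaginary. The
pair $(v(-\xi),u(-\xi))$ solves Eqs.~(\ref{sys}) with the same $H$, and
its first member has a fourth-order pole at $\xi_1$. By uniqueness,
\begin{equation}\label{refl}
v(\xi)=u(-\xi).
\end{equation}
Uniqueness also shows that any two fourth-order poles of $u$ differ by a
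period. They therefore form one coset of the period group $\Gamma$. If
$\Gamma$ has rank two, $u$ is elliptic. If $\Gamma$ is trivial, $u$ is
rational by Eq.~(\ref{T}). If $\Gamma$ has rank one, then $T(r,u)=O(r)$
outside a set of finite measure. Each value is then taken only finitely
often in a period strip, and by Picard's theorem $u$ is rational in an
exponential. This proves (a).

To identify the wave, put $z=i\lambda\xi$ if $V\ne0$, and $z=i\xi$ if
$V=0$. We regard all functions and periods in the variable $z$, and let
$z_1$ correspond to $\xi_1$. Define
\[
y=\zeta(z-z_1)-\zeta(z+z_1)+{\rm const}.
\]
Here $\zeta$ is the Weierstrass zeta function of $\Gamma$. It is replaced
by $(\pi/\varpi)\cot(\pi z/\varpi)$ if $\Gamma=\varpi\mathbb Z$, and by
$1/z$ if $\Gamma$ is trivial. The constant is fixed by
$y=(z-z_1)^{-1}+O(z-z_1)$.

The function $y$ is even and has degree two on the corresponding torus or
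sphere. Every even meromorphic function there is thus rational in $y$. In
the degenerate cases $u$, $v$, $y$ and $\dot y$ are bounded at the points
at infinity. By Liouville's theorem, a polynomial in these functions is
therefore fixed by its principal parts up to a constant. In particular,
$y$ is real for real $\xi$, and
\[
\dot y^2=(y^2+a)^2+4by-4\kappa
\]
for some real $a,b,\kappa$.

Put $w=(y^2+a-\dot y)/2$ and $\tilde w(z)=w(-z)$, so that
$\tilde w=\bar w$ for real $\xi$. Then
\[
w\tilde w=\kappa-by,\qquad \dot w=-2yw-b,\qquad
\ddot w=6w^2-4aw+2\kappa .
\]
Near $z_1$ we have $w=(z-z_1)^{-2}+O(1)$, so $b$ and $\kappa$ cannot both
vanish. Near $-z_1$,
\begin{equation}\label{zero}
w=-b/y+\kappa/y^2+O(y^{-3}).
\end{equation}
Hence $w$, $yw$ and $w^2$ have poles only at $z_1+\Gamma$, of orders two,
three and four. The formulas for $\dot w$ and $\ddot w$ show that their
residues vanish, as does that of $u$. Since $u_1=4i\lambda$, the principal
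part of $u$ at $z_1$ is that of
\begin{equation}\label{pp}
A(w^2+2sw)\quad(V=0),\qquad A[w^2+(4y+2s)w]\quad(V\neq0),
\end{equation}
for some constant $s$. The constant $A$ is real, because $u_0=360/(gk)$.

Let $V=0$. Equations (\ref{sys}) are now invariant under $z\to2z_1-z$, so
by uniqueness $u$ and $v$ are even about $z_1$. Then $v$ has fourth-order
poles at both $-z_1$ and $3z_1$, so $4z_1\in\Gamma$. Comparing principal
parts shows that $y$ is odd about $z_1$. Consequently $b=0$, and $u+v$ is
a rational function of $y^2$. The function $D$ is odd and has poles only
at $\pm z_1+\Gamma$. Equations (\ref{refl}) and (\ref{pp}) therefore give
\[
D=-A\,\dot y\,(y^2+a+2s).
\]
At a simple pole of $u$, Eq.~(\ref{simple}) would make this vanish at
least doubly, which requires $y\dot y=0$. But a rational function of $y^2$
cannot have a simple pole at a critical point of $y^2$, whereas $u+v$
would have one. Thus there are no simple poles.

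Since $u$ and $w$ both vanish at $-z_1$, we obtain $u=A(w^2+2sw)$. Here
$s$ is real by Eq.~(\ref{refl}). For real $\xi$ we have $|w|^2=\kappa$, so
$w=\sqrt\kappa\,e^{i\theta}$ with
$\theta'^2=4y^2=8\sqrt\kappa\cos\theta-4a$. This is the form (\ref{pend}),
for which the conditions (\ref{par1}) were shown to be necessary. This
proves (b).

Let $V\neq0$, and suppose that there are no simple poles. Then $u$ differs
from the expression (\ref{pp}) by a constant. It has a double zero at
$-z_1$. By Eq.~(\ref{zero}), the constant must be $4Ab$, and
$\kappa=bs/2$. Hence $b\neq0$, $s$ is real, and $u$ has the form given by
Eqs.~(\ref{y}) and (\ref{mov}). The even function $\Omega=-W/\lambda^2$
has principal part $20(z-z_1)^{-2}+60(z-z_1)^{-1}$, so it has the form
(\ref{Om}). As $w$ is not even, it is not rational in $y$, and its
coefficient in Eq.~(\ref{L}) must vanish. The calculation of Case (III)
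now forces Eqs.~(\ref{ab}) and (\ref{par2}) and the stated ranges of $s$.

If simple poles are present, each is a multiple zero of $gD^2+2c^2$ by
Eq.~(\ref{simple}). This function has degree sixteen, so there are at most
eight of them modulo $\Gamma$. This proves (c).

\medskip
Two questions remain open. We have not decided whether waves with both
kinds of poles actually occur for $V\neq0$, so the list of moving waves is
not claimed to be complete. We have also not studied stability. The twists
computed in Ref.~\cite{bz} were found there to be unstable, which suggests
the same for the soliton (\ref{bright}). Those computations do not cover
the dark soliton (\ref{dark}) or the periodic waves.

In conclusion, exact traveling waves of the NLSE with a source need not be
phase-locked, and their velocity need not be the one selected by the
source. At that velocity, the phase-locked waves and the pendulum waves
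(\ref{pend}) exhaust the meromorphic solutions. At other velocities the
family (\ref{mov}) appears. With damping, no meromorphic ansatz can yield
a nonconstant traveling wave. The new solutions can serve as benchmarks
for numerical continuation and as starting points for perturbation theory
in driven fibers and cavities.

\end{document}
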